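\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\DD}{\mathbf D}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Ann}{\operatorname{Ann}}

\title[Lattice diagram polynomials with holes]{Lattice diagram polynomials with holes\\ in two sets of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

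\begin{abstract}
Let $M^k_{\mu/ij}$ be spanned by the derivatives of the lattice determinants obtained from a partition $\mu$ by removing $k$ cells in the shadow of $(i,j)$. F.~Bergeron conjectured formulas for its dimension and its bigraded Frobenius characteristic. We prove them for every cell when $k\le2$, and for every $k$ when $i+j\le1$. In particular the four term recurrence, which Aval, Bergeron and Bergeron established for the $Y$-free component, holds for the whole bigraded space.
\end{abstract}

\maketitle

\section{Introduction}

The derivatives of the Vandermonde determinant span the harmonic polynomials of the symmetric group $\Sg_n$, which form one copy of the regular representation. We study analogous spaces in two sets of variables, attached to partitions from which some cells have been removed. The ground field is $\C$.

A \emph{lattice diagram} is a finite set $D=\{(r_1,c_1),\dots,(r_n,c_n)\}\subset\N^2$. Its \emph{lattice determinant}, in the variables $X_n=x_1,\dots,x_n$ and $Y_n=y_1,\dots,y_n$, is
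$$\Delta_D=\det\big\|x_a^{r_b}y_a^{c_b}\big\|_{a,b=1}^n .$$
The span $M_D=\mathcal L_\partial[\Delta_D]$ of its partial derivatives of all orders is a bigraded module for the diagonal action of $\Sg_n$. In Frobenius characteristics, $t$ records the $X$-degree and $q$ the $Y$-degree. A partition $\mu$ is identified with the diagram $\{(r,c):0\le c<\mu_{r+1}\}$. Haiman \cite{Ha} proved that $M_\mu$ is the regular representation, and that its characteristic is the modified Macdonald polynomial $\Ht_\mu$.

Now let $\mu$ be a partition of $N=n+k$ and let $(i,j)\in\mu$. The \emph{shadow} of $(i,j)$ is $\{(r,c)\in\mu:r\ge i,\ c\ge j\}$. It is a translate of a partition $\rho$, whose size we call $m$. For $1\le k\le m$, put
$$M^k_{\mu/ij}=\sum_{E}M_{\mu\setminus E},$$
where $E$ runs over the $k$-element subsets of the shadow, and let $H^k_{\mu/ij}$ be the bigraded Frobenius characteristic of this space. For $k=1$ it is the module $M_{\mu/ij}$ of the single diagram $\mu\setminus\{(i,j)\}$ \cite[Proposition I.3]{BBGHT}. Define the Pieri coefficients by
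$$h_k^\perp\Ht_\rho=\sum_{\nu\subseteq\rho,\ |\nu|=m-k}c^k_{\rho\nu}(q,t)\,\Ht_\nu ,$$
and write $\mu-\rho+\nu$ for the partition obtained by putting $\nu$ in place of the shadow.

\begin{conj}\label{conj}
The module $M^k_{\mu/ij}$ is a direct sum of $\binom mk$ regular representations of $\Sg_n$, and
\begin{equation}\label{pieri}
H^k_{\mu/ij}=\sum_\nu c^k_{\rho\nu}(q,t)\,\Ht_{\mu-\rho+\nu}.
\end{equation}
\end{conj}

For $k=1$ this is due to Bergeron, Bergeron, Garsia, Haiman and Tesler \cite{BBGHT}, who showed that \eqref{pieri} is then equivalent to a four term recurrence. The general statement is F.~Bergeron's; see \cite[Section 6]{ABB} and \cite[Conjecture 1]{Av}. The cases $(i,j)=(0,0)$ and $k=m$ follow from Haiman's theorem. Aval, Bergeron and Bergeron \cite{ABB} settled the $Y$-free component for $k=1$ by means of an explicit basis. Aval \cite{Av} extended that basis to all $k$, and proved the upper bound $\dim M^k_{\mu/ij}\le\binom mk n!$.

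Recently Guo, Kang, Su and Xiong \cite{GKSX} proved the ``science fiction'' predictions of Bergeron and Garsia on the modules $M_\nu$, where $\nu$ is $\mu$ minus one corner. Since \cite{BBGHT} analyses $M_{\mu/ij}$ on the basis of these predictions, it may well be possible to assemble the case $k=1$ from those two papers. For several holes in a general partition, we know of no result on the whole space beyond those just listed. We prove the following.

\begin{thm}\label{main}
Conjecture \ref{conj} holds for every partition $\mu$ in each of these cases:
\begin{enumerate}
\item $k\le2$, and $(i,j)$ is any cell of $\mu$;
\item $k$ is arbitrary, and $i+j\le1$.
\end{enumerate}
\end{thm}

For instance, with $\mu=(3,3,3)$ and two holes in the shadow of $(1,1)$, the dimension is $6\cdot7!$ and the characteristic is
$$\frac{(1+t)(q-t^2)}{q-t}\,\Ht_{331}+\frac{(1+q)(t-q^2)}{t-q}\,\Ht_{322}.$$
We do not prove the conjecture in general when $k\ge3$ and $i+j\ge2$.

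The proof realizes $M^k_{\mu/ij}$ inside a fibre of a vector bundle on a subvariety of the Hilbert scheme. It relies on Haiman's polygraph theorem, and Proposition \ref{push} adapts his depth argument. The case $k=1$ of that proposition is the pushforward theorem of \cite[Section 3]{GKSX}. The main new steps are a depth bound for polygraphs with two forbidden points (Proposition \ref{depth}), and a way of carrying vanishing statements from $\mu$ to the shadow, one row or column at a time (Lemmas \ref{seq} and \ref{descent}).

\section{A vector bundle for $M_\mu$}

We collect the known results to be used. Let $S=\C[x,y]$, and let $\HH_n$ be the Hilbert scheme of ideals of colength $n$ in $S$. Its tautological bundle $B_n$, or simply $B$, has fibre $S/I$ at $I$. The torus $T=(\C^*)^2$ acts, $x$ and $y$ having weights $t$ and $q$. The fixed points are the monomial ideals $I_\mu$, and $\det B$ has weight $T_\mu=\prod_{(r,c)\in\mu}t^rq^c$ at $I_\mu$. Facts (a)--(c) can be found in \cite[Section 3]{Ha}.

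\smallskip
\noindent(a) The variety $\HH_n$ is smooth and irreducible of dimension $2n$ (Fogarty). The \emph{punctual} ideals, those supported at a single point, form a closed subset of codimension $n-1$ (Brian\c con).

\smallskip
\noindent(b) Let $J\subset\C[X_n,Y_n]$ be generated by the alternants. The blow-up of $\C^{2n}$ along $J$ is the reduced variety of pairs formed by an ideal $I$ and an ordering of its $n$ points. It is finite and flat over $\HH_n$, and its structure sheaf gives the \emph{Procesi bundle} $P_n$. The fibre of $P_n$ at $I$ is a regular representation of $\Sg_n$, on which each pair $x_r,y_r$ acts through $S/I$. The fibre at $I_\mu$ is $R_\mu=\C[X_n,Y_n]/\Ann\Delta_\mu$, where polynomials act by differentiation. There is an equivariant isomorphism of $P_n$-modules $P_n\cong\mathcal Hom(P_n,\det B_n)$.

\smallskip
\noindent(c) The scheme $\HH_{n-1,n}$ of pairs $I\subset I_1$ of colengths $n,n-1$ is smooth and irreducible of dimension $2n$. Let $\pi$ and $\sigma$ be its projections to $\HH_n$ and $\HH_{n-1}$, and let $L$ be the line bundle $I_1/I$, so that
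\begin{equation}\label{taut}
0\to L\to\pi^*B_n\to\sigma^*B_{n-1}\to0 .
\end{equation}
Then $R\pi_*\sigma^*P_{n-1}=P_n$, where $(x_n,y_n)$ is the support of $I_1/I$. The relative canonical bundle of $\pi$ is $L^{-1}$. This holds equivariantly, as one sees over the curvilinear locus, where $\HH_{n-1,n}$ is the universal family.

\smallskip
\noindent(d) If $\cI$ is the universal ideal on $\HH_n\times\C^2$, then $\HH_{n-1,n}=\operatorname{Proj}\operatorname{Sym}\mathcal Ext^1(\cI,\OO)$ and $L=\OO(-1)$, compatibly with base change; see \cite{ES} and \cite[Section 2]{GKSX}. Concretely, suppose that a family of ideals over $V$ has, on an open subset of $V\times\C^2$, a resolution
$$0\to\OO^r\xrightarrow{\ \Phi\ }\OO^{r+1}\to I\to0 .$$
Over that subset, $V\times_{\HH_n}\HH_{n-1,n}$ is defined by the equations $\Phi v=0$, with $v\in\PP^{r-1}$. Near a given point one may take for $r$ the dimension of the socle of $S/I$ at that point, and then $\binom{r+1}2\le n$ \cite[Section 3.5]{Ha}.

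\smallskip
\noindent(e) The scheme $\HH_{n-2,n-1,n}$ is an irreducible normal local complete intersection of dimension $2n$ \cite{RT}.

\smallskip
Restrictions, pullbacks and tensor products of complexes are derived. We write $\cF\in\DD^{\le d}$ if $\cF$ has no cohomology in degrees above $d$.

\section{A vector bundle for $M^k_{\mu/ij}$}

We first remove one row. Fix $c\ge0$. Let $V_m\subset\HH_{m+c}$ be the reduced locally closed subscheme where $\dim S/(I+(x))=c$. Since $x$ has constant rank on $B$ there, $\phi(I)=(I:x)$ defines a morphism $V_m\to\HH_m$. Passing from $\phi(I)$ back to $I$ is a basic double link in the sense of liaison theory.

\begin{lem}\label{link}
The map $\phi$ is an affine bundle of rank $c$ over a dense open subset of $\HH_m$.
\end{lem}

\begin{proof}
Let $I\in V_m$ and $I'=(I:x)$. Then $I=xI'+(g)$ with $g=g_0(y)-xh$, where $g_0$ is monic of degree $c$. The polynomial $g_0$ and the class of $h$ in $S/I'$ are unique, and $g_0=xh$ in $S/I'$. Conversely, if $(I',g_0,h)$ satisfies this equation, then $I=xI'+(g)$ has $I\cap(x)=xI'$, so $I\in V_m$ and $\phi(I)=I'$. Both constructions work in families. The equation is affine linear in $(g_0,h)$, and its linear part $\C[y]_{<c}\oplus S/I'\to S/I'$ is onto if $\dim S/(I'+(x))\le c$. Otherwise there is no solution.
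\end{proof}

For $m\ge1$ put $\widetilde V=V_m\times_{\HH_m}\HH_{m-1,m}$ and $\Gamma=V_m\times_{\HH_{m+c}}\HH_{m+c-1,m+c}$. To a point $(I,I_1')$ of $\widetilde V$ we attach $I_1=I+xI_1'=xI_1'+(g)$. Then $I_1\in V_{m-1}$ and $\phi(I_1)=I_1'$, and multiplication by $x$ identifies $I_1'/I'$ with $I_1/I$.

\begin{lem}\label{seq}
This map embeds $\widetilde V$ in $\Gamma$. The fibre product defining $\Gamma$ is Tor-independent, and there is an exact sequence
\begin{equation}\label{four}
0\to L\otimes\OO_{\widetilde V}\to L\otimes\OO_\Gamma\to\OO_\Gamma\to\OO_{\widetilde V}\to0 .
\end{equation}
\end{lem}

\begin{proof}
On $V_m\times\C^2$ the sheaf $I/xI'$ is isomorphic to $\OO/(x)$, with global generator $g$. A local resolution of $I'$ with matrix $\Phi'$ therefore gives one of $I$ with matrix $\left(\begin{smallmatrix}\Phi'&\gamma\\0&x\end{smallmatrix}\right)$. By (d), $\Gamma$ has equations
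\begin{equation}\label{eqs}
\Phi'v+\gamma w=0,\qquad xw=0
\end{equation}
in homogeneous coordinates $(v:w)$, and $\widetilde V$ is the subscheme $w=0$. Here $w$ is a global section of $L^{-1}$ on $\Gamma$: it is the image of the generator of $\mathcal Ext^1(I/xI',\OO)$.

We have $\dim\widetilde V=2m+c$. A point $(I,I_1)$ of $\Gamma\setminus\widetilde V$ satisfies $I_1\not\subset I+(x)$. Then $(I_1:x)=I'$, and $I_1+(x)$ has colength $c-1$. By Lemma \ref{link} such ideals $I_1$ depend on $2m+c-1$ parameters. The ideal $I$ depends on one more, because $I/xI'$ is a submodule of colength one in $I_1/xI'\cong\C[y]$. Hence $\dim\Gamma=\dim V_m$.

This is the dimension predicted by the number of equations in (d). Those equations thus form a regular sequence both over $\HH_{m+c}$ and over $V_m$, which gives Tor-independence. Likewise \eqref{eqs} is a regular sequence. So $xw$ is a nonzerodivisor in the local ring $O$ obtained by imposing only $\Phi'v+\gamma w=0$, and \eqref{four} is locally
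$$0\to O/(w)\xrightarrow{\,x\,}O/(xw)\xrightarrow{\,w\,}O/(xw)\to O/(w)\to0.\qedhere$$
\end{proof}

We now iterate. A \emph{tower} is a finite sequence of steps $(z_1,c_1),(z_2,c_2),\dots$, with $z_u\in\{x,y\}$ and $c_u\ge0$. Put $f=\prod z_u$ and $N=m+\sum c_u$. Let $W_m\subset\HH_N$ consist of the ideals to which one can apply in succession the above maps for $(z_1,c_1),(z_2,c_2),\dots$. By Lemma \ref{link}, $W_m$ is smooth and irreducible (or empty), and $\phi(I)=(I:f)$ is a smooth morphism $W_m\to\HH_m$. The empty tower gives $W_m=\HH_m$. The \emph{tower of} $(\mu,i,j)$ removes the $i$ lowest rows of $\mu$, and then the first $j$ columns of what remains. For this tower $f=x^iy^j$, $I_\mu\in W_m$ and $\phi(I_\mu)=I_\rho$.

The smooth variety $\widetilde W_m=W_m\times_{\HH_m}\HH_{m-1,m}$ embeds in $\HH_{N-1,N}$, and has projections $\pi$ to $W_m$ and $\sigma$ to $W_{m-1}$. For $a\ge0$ and a complex $\cF$ on $W_{m-1}$, set
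$$E_a\cF=R\pi_*(L^a\otimes\sigma^*\cF).$$
By (e), the scheme
$$\widehat W_m=\widetilde W_m\times_{W_{m-1}}\widetilde W_{m-1}=W_m\times_{\HH_m}\HH_{m-2,m-1,m}$$
is irreducible, normal and Cohen--Macaulay, of dimension $\dim W_m$. This is the expected dimension of the first fibre product, which is therefore Tor-independent. So $E_aE_b$ may be computed as a direct image from $\widehat W_m$.

For $k\le m$ and $n=N-k$, define a complex on $W_m$ by
$$\cA=E_0^k\big(P_n|_{W_{m-k}}\big).$$
The ring $\C[X_N,Y_N]$ acts on it, the last $k$ pairs of variables being the coordinates of the points added in the $k$ steps. By (c), restriction to the varieties $\widetilde W$ gives a $\C[X_N,Y_N]$-linear map $\varepsilon:P_N|_{W_m}\to\cA$.

\begin{lem}\label{dual}
There is a character $\chi$ of $T$ and an equivariant $\C[X_N,Y_N]$-linear isomorphism $\cA\cong R\mathcal Hom(\cA,\chi\otimes\phi^*\det B_m)$. In particular, if $\cA\in\DD^{\le0}$ then $\cA$ is a vector bundle. For the tower of $(\mu,i,j)$ we have $\chi T_\rho=T_\mu(t^iq^j)^{-k}$.
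\end{lem}

\begin{proof}
By (c), \eqref{taut} and Grothendieck duality, $E_0$ commutes with the functors $R\mathcal Hom(-,\phi^*\det B)$, naturally and compatibly with multiplication by the coordinates of the added point. A step $(x,c)$ gives an exact sequence $0\to S/I'\xrightarrow{x}S/I\to S/(I+(x))\to0$, whose last term has basis $1,y,\dots,y^{c-1}$. Hence $\det B_n=\chi\otimes\phi^*\det B_{m-k}$ on $W_{m-k}$, for a character $\chi$. For the tower of $(\mu,i,j)$, it is $(t^iq^j)^{m-k}$ times the product of the weights of the cells outside the shadow. The duality in (b) now gives the isomorphism. Finally, a perfect complex which lies in $\DD^{\le0}$ together with its dual is a vector bundle.
\end{proof}

The next statement will be proved in Section 5.

\begin{prop}\label{gen}
If $k\le2$, or if the tower has at most one step, then $\cA$ is a vector bundle and $\varepsilon$ is onto.
\end{prop}

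\begin{thm}\label{fibre}
Take the tower of $(\mu,i,j)$, with $k\le2$ or $i+j\le1$. Then $\Sg_n\times\Sg_k$ acts on $\cA$, and $M^k_{\mu/ij}$ is isomorphic, as a bigraded $\Sg_n$-module, to the $\Sg_k$-invariant part of the fibre of $\cA$ at $I_\mu$. It is a sum of $\binom mk$ regular representations.
\end{thm}

\begin{proof}
Let $F=\prod_{r>n}x_r^iy_r^j$. For general $I\in W_m$, the ideal $\phi(I)$ defines a set $Z'$ of $m$ distinct points at which $f\ne0$. Then $S/I=\C^{Z'}\times B''$, with $fB''=0$. The fibre of $P_N$ at $I$ is a product indexed by the injective labellings of $Z'$ by $1,\dots,N$, each factor being the Procesi fibre of $B''$ in the remaining labels. The map $\varepsilon$ is the projection onto the factors in which all of $n+1,\dots,N$ label points of $Z'$, and $F$ kills the other factors.

So the subbundle $\ker\varepsilon$ is stable under $\Sg_n\times\Sg_k$ and is killed by $F$. The retained factors form $\binom mk$ orbits under this group, each affording its regular representation. As $W_m$ is connected, every fibre of $\cA$ is a sum of $\binom mk$ regular representations of $\Sg_n\times\Sg_k$.

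Let $R'$ be the fibre at $I_\mu$, a quotient of $R_\mu$, and let $\Theta=F(\partial)\Delta_\mu$. Laplace expansion gives
\begin{equation}\label{laplace}
\Theta=\sum_E\kappa_E\,\Delta_{E-(i,j)}(x_{n+1},y_{n+1},\dots,x_N,y_N)\,\Delta_{\mu\setminus E}(X_n;Y_n),
\end{equation}
where $E$ runs over the $k$-element subsets of the shadow and $\kappa_E\neq0$. In particular $\Theta\ne0$. Since $F$ kills $\ker\varepsilon$, there is a surjection
$$R'\longrightarrow\C[X_N,Y_N]/\Ann\Theta .$$
By Lemma \ref{dual}, the cyclic module $R'$ is isomorphic to its own dual, and its socle is its one-dimensional component of weight $T_\mu(t^iq^j)^{-k}$. This is the weight of $\Theta$, and the target is nonzero in that weight. The kernel thus misses the socle, so it is zero.

The last step is as in \cite[Section 3]{Av}. The polynomials $\Delta_{E-(i,j)}$ in \eqref{laplace} are linearly independent, so $\Ann\Theta\cap\C[X_n,Y_n]=\Ann M^k_{\mu/ij}$. Hence $M^k_{\mu/ij}$ is isomorphic to the image of $\C[X_n,Y_n]$ in $R'$. By Weyl's theorem, the $\Sg_k$-invariant polynomials in the last $k$ pairs are generated by the sums $\sum_{r>n}x_r^ay_r^b$ with $a+b>0$. In $R_\mu$ these equal $-\sum_{r\le n}x_r^ay_r^b$. So the image is the whole invariant part of $R'$.
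\end{proof}

\section{Lower bound for the depth of some polygraphs}

Write $[N]=\{1,\dots,N\}$. Consider $N$ points $(x_r,y_r)$ and $l$ \emph{marked} points $(u_s,v_s)$. For $\psi:[l]\to[N]$, let $Z_\psi\subset\C^{2N+2l}$ be given by $(u_s,v_s)=(x_{\psi(s)},y_{\psi(s)})$ for all $s$. The \emph{polygraph} $Z$ is the reduced union of the $Z_\psi$, and $R$ denotes its coordinate ring. For $r\le N$ and $e\le l$, let $Y(c,r,e)$ be the reduced union of the subspaces
$$Z_\psi\cap\{x_a=0\text{ for }a\in A\},\qquad A\subseteq[r]\setminus\psi([e]),\quad|A|=c,$$
and let $I(c,r,e)\subseteq R$ be its ideal.

\begin{thm}[Haiman {\cite[Section 4]{Ha}}]\label{basis}
The ring $R$ is a free $\C[Y_N]$-module, with a basis such that each $I(c,r,e)$ is spanned by a subset of that basis.
\end{thm}

Consequently the quotient of $R$ by any sum of these ideals is free. It is also reduced, because it is so where the $y_r$ are distinct.

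We shall use the following method from \cite{Ha}. A free $\C[Y_N]$-module is the intersection of its localizations at the primes of height one. Such a prime contains at most one difference $y_a-y_b$. After localization there, $R$ and its quotients split as products, with one factor for each \emph{class} of functions $\psi$ that agree once $a$ and $b$ are identified.

For $N\ge2$ and $l\ge e_1\ge e_2\ge0$, let $Z(e_1,e_2)$ be the reduced union of the $Z_\psi$ with $1\notin\psi([e_1])$ and $2\notin\psi([e_2])$. Let $\mathfrak d$ be the ideal generated by all $x_r-x_1$ and $y_r-y_1$.

\begin{prop}\label{depth}
Let $\Lambda$ be the coordinate ring of $Y(c,r,0)$ or of $Z(e_1,e_2)$. Then the local cohomology $H^d_{\mathfrak d}(\Lambda)$ vanishes for $d<N-1$.
\end{prop}

\begin{proof}
For $Y(c,r,0)$, Theorem \ref{basis} shows that $y_2-y_1,\dots,y_N-y_1$ is a regular sequence. For $Z(e_1,e_2)$, put $x_{12}=x_1-x_2$ and $y_{12}=y_1-y_2$. Let $Z^+\subset Z\times\PP^1$ be the blow-up of $Z$ along $(x_{12},y_{12})$, and let $U\subset Z^+$ be the strict transform of $Z(e_1,e_2)$. We shall show that $R\Gamma(U,\OO)=\Lambda$.

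\smallskip
\emph{Step 1: the charts.} One chart of $Z^+$ has ring $R[\xi]$, with $\xi=x_{12}/y_{12}$. The other is obtained by exchanging the two coordinates of the plane. Put $\eta=x_1-\xi y_1$. The shear that replaces $x_r$ by $x_r-\eta-\xi y_r$ and $u_s$ by $u_s-\eta-\xi v_s$ identifies
$$R[\xi]=R_0[\xi,\eta],\qquad R_0=R/I(2,2,0),$$
where on the right $\xi,\eta$ are independent variables. The ideal of $U$ in this chart is generated by $I(1,1,e_1)R_0$ and $\mathfrak b=I(2,2,e_2)R_0$. By Theorem \ref{basis}, this chart of $U$ is free over $\C[Y_N]$. Symmetrically, the other is free over $\C[X_N]$.

Let $K_e\subset R$ be the ideal of the union of the $Z_\psi$ with $1\notin\psi([e])$. This union is stable under all shears, including the translations in $x$. It follows that $I(1,1,e)=K_e+(x_1)$, and that $K_eR[\xi]$ corresponds to the ideal generated by $I(1,1,e)R_0$.

\smallskip
\emph{Step 2: generators of $\mathfrak b$.} Let $\tau$ exchange the points $1$ and $2$. It fixes $\xi$ and $\eta$, and acts on $R_0$ by exchanging $y_1$ and $y_2$. So $\partial g=(g-\tau g)/y_{12}$ is defined on $R_0$, and
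\begin{equation}\label{divdiff}
g=\partial(y_1g)-y_2\,\partial g .
\end{equation}
Put $\mathfrak k=I(1,1,e_2)R_0$. We claim that $\partial\mathfrak k$ generates $\mathfrak b$. The ideal $\mathfrak b$ contains $\mathfrak k$, is $\tau$-stable and has a torsion-free quotient, so it is $\partial$-stable. By \eqref{divdiff}, $\mathfrak b$ is generated by $\tau$-invariant elements, and $\mathfrak k$ lies in the ideal generated by $\partial\mathfrak k$. It therefore suffices to show that each invariant $g\in\mathfrak b$ lies in $\mathfrak k+\partial\mathfrak k$.

Say that a point is \emph{hit} if its index is in $\psi([e_2])$. The ring $C=R_0/I(1,2,e_2)R_0$ is free and reduced. Its components correspond to the $\psi$ for which $1$ and $2$ are not both hit. Define $g'$ to be $0$ on the components where $1$ is not hit, and $y_{12}g$ on those where $2$ is not hit. This is consistent, since $g=0$ where neither is hit.

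We check that $g'\in C$ by localizing at a prime of height one. If the prime is not $(y_{12})$, then one of the points $1,2$ is identified with no other point. Whether that point is hit is constant on each class, so $g'$ equals $0$ or $y_{12}g$ throughout the class. If the prime is $(y_{12})$, then $g'=(v_s-y_2)g$ on a class having some $s\le e_2$ with $\psi(s)\in\{1,2\}$, and $g'=0$ on the other classes. Thus $g'\in C$.

Lift $g'$ to $R_0$. Then $g'\in\mathfrak k$, and $g'-\tau g'=y_{12}g$ in $C$. So $g-\partial g'$ vanishes in $C$, and hence lies in $\mathfrak k$. This proves the claim.

\smallskip
\emph{Step 3: vanishing on $\PP^1$.} Let $\cI_U$ be the ideal sheaf of $U$ in $Z^+$, and identify $\OO(1)$ with $(x_{12},y_{12})\OO_{Z^+}$. By Steps 1 and 2 and the Leibniz rule for $\partial$, the ideal $\cI_U$ is generated on the first chart by $K_{e_1}$ and the elements $(g-\tau g)/y_{12}$ with $g\in K_{e_2}$. The same holds on the second chart with $x_{12}$ in place of $y_{12}$. So $\cI_U(1)$ is generated by global sections, namely $x_{12}K_{e_1}$, $y_{12}K_{e_1}$ and the elements $g-\tau g$.

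Thus $\cI_U$ is a quotient of a sum of copies of $\OO(-1)$ on $Z\times\PP^1$, where $H^1$ is right exact. Hence $H^1(\cI_U)=0$. In the same way $H^1(\OO_U)=0$.

\smallskip
\emph{Step 4: global functions.} We have $H^0(Z^+,\OO)=R$. Since $R$ is free, this needs checking only at the prime $(y_{12})$. Let $\mathfrak m=(x_{12},y_{12})\subset\C[X_N,Y_N]$. On a given class, let $\epsilon_s$ be the indicator function of $\psi(s)=1$, for each $s$ with $\psi(s)\in\{1,2\}$. Then $u_s=x_2+x_{12}\epsilon_s$ and $v_s=y_2+y_{12}\epsilon_s$. The corresponding factor of $R$ is therefore a localization of
$$\bigoplus_A\mathfrak m^{|A|}\prod_{s\in A}\epsilon_s ,$$
with $A$ running over the sets of such indices. The assertion follows from $\mathfrak m^a[\xi]\cap\mathfrak m^a[\xi^{-1}]=\mathfrak m^a$.

By Steps 3 and 4, $R$ maps onto $H^0(U,\OO)$, and $R\Gamma(U,\OO)=\Lambda$. By Step 1, on each chart of $U$ the ideal $\mathfrak d$ contains a regular sequence of length $N-1$. The proposition follows.
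\end{proof}

\begin{cor}\label{strict}
Take the part of $\operatorname{Spec}\Lambda$ where the $N$ points are distinct, and its reduced closure in $\HH_N\times\C^{2N+2l}$. Let $\cC$ be the direct image on $\HH_N$ of the structure sheaf of this closure. Then the local cohomology sheaves of $\cC$ along the punctual locus vanish in degrees below $N-1$.
\end{cor}

\begin{proof}
We follow \cite[Section 3.8]{Ha} and \cite[Section 3]{GKSX}. By (b), the closure is $\operatorname{Proj}\bigoplus_pJ^p\Lambda$, and it is finite over $\HH_N$. Adding $p$ blocks of $N$ unrestricted marked points gives another ring $\Lambda'$ covered by Proposition \ref{depth}. The functions in $\Lambda'$ that alternate in each block form a direct summand. They vanish on the components where $\psi$ is not bijective on every block. So setting each block equal to the $N$ original points, in order, maps this summand isomorphically onto $J^p\Lambda$. Hence $H^d_{\mathfrak d}(J^p\Lambda)=0$ for $d<N-1$. This vanishing passes to the affine charts of $\operatorname{Proj}$, on which $\mathfrak d$ defines the preimage of the punctual locus.
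\end{proof}

\section{Generation by polynomials}

For $b=(b_1,\dots,b_k)\in\N^k$, consider on $W_m$ the complex
$$\cA(b)=E_0\big(B^{\otimes b_1}\otimes\cdots E_0(B^{\otimes b_k}\otimes P_n)\cdots\big),$$
so that $\cA(0)=\cA$. Each factor $B$ supplies a marked point. We call $\cA(b)$ \emph{cyclic} if it is a sheaf, generated as an $\OO_{W_m}$-algebra by the coordinates of the $N$ points and of the marked points.

\begin{prop}\label{push}
The complex $\cA(b)$ is cyclic if the tower is empty and $k\le2$, or if the tower has one step and $b=0$.
\end{prop}

\begin{proof}
By symmetry we may take the step, if there is one, to be $(x,c)$. We use induction on $N$. The case $k=0$ is contained in (b), so let $k\ge1$. Let $\delta=\delta(m)$ be the largest integer with $\binom{\delta+2}2\le m$, and let $\Pi\subset W_m$ be the locus of punctual ideals.

Write $\cA(b)=R\pi_*\cG$, with $\cG=\sigma^*(B^{\otimes b_1}\otimes\cA(b_2,\dots,b_k))$. If $k=1$, then $\cG$ is a vector bundle. If the tower has one step, the same holds by induction and Lemma \ref{dual}. In the remaining case, $\cG$ lies in $\DD^{\le0}$ by induction, and is also the derived direct image of a vector bundle on $\widehat W_m$. In all cases, then, $\cG$ is a sheaf generated by polynomials. Moreover $\cA(b)$ is the derived direct image of a vector bundle on $\Sigma$, where $\Sigma=\widehat W_m$ in the last case and $\Sigma=\widetilde W_m$ in the others.

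By (d), $\widetilde W_m$ embeds in $\PP^\delta$ locally over $W_m\times\C^2$. If $\delta=0$, the assertion follows. Let $\delta\ge1$. Since $\cG$ is globally generated, $R^d\pi_*\cG=0$ for $d\ge\delta$. Let $\cC\subseteq\pi_*\cG$ be the subalgebra generated by the coordinates, and let $Q$ be the cone of $\cC\to\cA(b)$. Then $Q\in\DD^{\le\delta-1}$. We make three observations.

\emph{The complex $Q$ is supported on $\Pi$.} Take an ideal whose subscheme is a disjoint union of two nonempty parts. Near it, in the \'etale topology, $\HH_N$ is a product of two smaller Hilbert schemes. The locus $W_m$ is the product of two loci of the same kind, because the lengths of the two parts on the line $x=0$ are upper semicontinuous with constant sum. So $\cA(b)$ is a direct sum indexed by the distributions of the points and marked points between the two parts. Each summand is an external product of two complexes of the same kind, possibly tensored with powers of $B$, and is cyclic by induction. The summands have disjoint supports in the space of coordinates, so their sum is cyclic too.

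\emph{We have $\mathcal H^d_\Pi(\cC)=0$ for $d\le\delta$.} The sheaf $\cC$ is torsion-free, since $\Sigma$ is integral and dominates $W_m$. Hence $\operatorname{Spec}\cC$ is the reduced closure of its generic fibre. For the empty tower, it is the closure in Corollary \ref{strict} for $Z(b_1+b_2,b_2)$, after renumbering, with $b_2=0$ if $k=1$. For one step, it is the closure for $Y(c,n,0)$, restricted to the open set $\dim B/xB\le c$, in which $W_m$ is closed. The corollary applies because $N\ge m\ge\delta+2$.

\emph{We have $\mathcal H^d_\Pi(\cA(b))=0$ for $d<\delta$.} As $\Sigma$ is Cohen--Macaulay, it is enough that the preimage of $\Pi$ have codimension at least $\delta$ in $\Sigma$. For $\delta=1$ this follows from irreducibility. Let $\delta\ge2$. By (a) and the smoothness of $\phi$, the codimension of $\Pi$ is at least $m-1$. The fibres of $\Sigma\to W_m$ have dimension at most $\delta+\delta(m-1)$. So it suffices that
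$$m\ge2\delta+\delta(m-1)+1 .$$
For $m=6$ this is an equality. For $m\ge7$ it follows from $m\ge3\delta+1$.

By the first observation $Q=R\Gamma_\Pi Q$. By the other two, this complex has no cohomology in degrees below $\delta$. Hence $Q=0$.
\end{proof}

For towers with several steps we need a statement that survives the addition of a step. Call a tower \emph{$k$-good} if, for all $m\ge k$ and all $a\in\N^k$,
\begin{equation}\label{good}
E_{a_1}\cdots E_{a_k}\big(P_n|_{W_{m-k}}\big)\in\DD^{\le\max(|a|-1,\,0)},\qquad|a|=a_1+\dots+a_k .
\end{equation}

\begin{lem}\label{start}
The empty tower is $k$-good for $k\le2$.
\end{lem}

\begin{proof}
For $a=0$ use (c). Otherwise, compute \eqref{good} on $\widetilde W_m$ or $\widehat W_m$, and replace each of the $|a|$ line bundle factors by its two-term resolution \eqref{taut}. This gives a complex in degrees $0,\dots,|a|$. The derived direct images of its terms are sums of complexes $B_N^{\otimes p}\otimes\cA(b)$, and these are sheaves by Proposition \ref{push}. The last of them is $\cA(a)$. Each component of the differential into it is, up to sign, an algebra map respecting the coordinates. Since $\cA(a)$ is cyclic, this differential is onto.
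\end{proof}

\begin{lem}\label{descent}
Let $W$ be a $k$-good tower, and let $W'$ be obtained by appending one step. Then $W'$ is $k$-good. If $\cA$ and $\cA'$ are the complexes of the two towers, the map $\cA|_{W'}\to\cA'$ is onto in degree $0$.
\end{lem}

\begin{proof}
Write $E'_a$ for the functors of $W'$. For $0\le u\le k$ put
$$G_u(a)=E'_{a_1}\cdots E'_{a_u}\big((E_{a_{u+1}}\cdots E_{a_k}P_n)|_{W'}\big).$$
We prove the bound \eqref{good} for $G_u(a)$ by induction on $u$. For $u=0$ it holds because restriction is right exact.

Let $u\ge1$, and let $a^+$ be $a$ with $a_u$ increased by one. Lemma \ref{seq} remains valid after the smooth base change $\phi$ of the tower $W$. By Tor-independence, the two short exact sequences in \eqref{four} give distinguished triangles
$$G_u(a^+)\to G_{u-1}(a^+)\to K,\qquad K\to G_{u-1}(a)\to G_u(a).$$
The top degree of $G_u(a)$ is at most a sum of fibre dimensions, independently of $a$. So the bound holds for large $|a|$, and we may use descending induction on $|a|$. The first triangle gives $K\in\DD^{\le|a|}$, and the second then gives the bound for $G_u(a)$. When $a=0$ we have $K\in\DD^{\le0}$, so $G_{u-1}(0)\to G_u(0)$ is onto in degree $0$.
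\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
For the empty tower, $\varepsilon$ is an isomorphism by (c). For one step, $\cA$ is a sheaf and $\varepsilon$ is onto by Proposition \ref{push}. For $k\le2$ and any tower, Lemmas \ref{start} and \ref{descent} show that $\cA\in\DD^{\le0}$ and that $\varepsilon$ is onto in degree $0$. In each case $\cA$ is a vector bundle by Lemma \ref{dual}.
\end{proof}

\section{Pieri formula and four term recurrence}

The following result, together with Theorem \ref{fibre}, proves Theorem \ref{main}.

\begin{thm}\label{char}
Formula \eqref{pieri} holds if $k\le2$ or $i+j\le1$.
\end{thm}

\begin{proof}
Take the tower of $(\mu,i,j)$. We first make permutations act on the functor $E_0^k$. The functor $E_0^2$ has as its kernel the derived direct image of the structure sheaf under $\widehat W_m\to W_m\times W_{m-2}$. Over its image, $\widehat W_m$ embeds in the $\PP^1$-bundle of lines in the quotient of the two ideals, so this kernel is a sheaf. The map onto the image is proper of degree two, and $\widehat W_m$ is normal. The kernel is therefore the integral closure of the structure sheaf of the image in a quadratic field extension. Its Galois involution is an equivariant automorphism of $E_0^2$, which generically exchanges the two added points.

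For each $w\in\Sg_k$ choose an expression as a product of adjacent transpositions. This yields an automorphism $\tilde w$ of the kernel of $E_0^k$. For an equivariant complex $\cF$ on $W_{m-k}$, let $\theta(\cF)$ be the average over $w$ of the bigraded alternating trace of $\tilde w$ on the derived fibre of $E_0^k\cF$ at $I_\mu$. Then $\theta$ is a linear form on the equivariant $K$-group of $W_{m-k}$.

The fixed points of the smooth variety $W_{m-k}$ are the ideals $I_{\mu-\rho+\nu}$, for those $\nu$ of size $m-k$ such that $\mu-\rho+\nu$ is a partition. By the localization theorem \cite{Th}, restriction to the fixed points is an isomorphism on equivariant $K$-theory after extension of scalars to $\C(q,t)$. Hence there are $\gamma_\nu\in\C(q,t)$, independent of $\cF$, such that
\begin{equation}\label{loc}
\theta(\cF)=\sum_\nu\gamma_\nu\,\operatorname{ch}_T\big(\cF|_{I_{\mu-\rho+\nu}}\big).
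\end{equation}

We have $E_0^kP_n=\cA$, and $E_0^k\phi^*P_{m-k}=\phi^*P_m$ by (c) and flat base change. On these two vector bundles $\tilde w$ acts as the permutation $w$ of the last $k$ points, since it does so generically. Applying \eqref{loc} to the isotypic components of $\phi^*P_{m-k}$ gives $h_k^\perp\Ht_\rho=\sum\gamma_\nu\Ht_\nu$. So $\gamma_\nu=c^k_{\rho\nu}$ for $\nu\subseteq\rho$, and $\gamma_\nu=0$ otherwise. Applying \eqref{loc} to the isotypic components of $P_n$, and using Theorem \ref{fibre}, gives \eqref{pieri}.
\end{proof}

\begin{cor}
Let $(i,j)\in\mu$ have $\ell$ cells above it and $a$ cells to its right, with $(\ell,a)\ne(0,0)$. The bigraded characteristic $H_{\mu/ij}$ of $M_{\mu/ij}$ satisfies
\begin{align*}
(t^\ell-q^a)H_{\mu/ij}={}&(t^\ell-q^{a+1})H_{\mu/i,j+1}+(t^{\ell+1}-q^a)H_{\mu/i+1,j}\\
&-(t^{\ell+1}-q^{a+1})H_{\mu/i+1,j+1},
\end{align*}
where terms indexed by cells outside $\mu$ are zero.
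\end{cor}

\begin{proof}
By \cite[Theorem I.1]{BBGHT}, this follows from \eqref{pieri} with $k=1$.
\end{proof}

Setting $q=0$ recovers the recurrence for the $Y$-free components proved in \cite{ABB}.

\section{Remarks}

\begin{rem}
The proof of Theorem \ref{fibre} shows that $\mathcal L_\partial[\Theta]$ has dimension $k!\binom mk n!$, which is the number of monomials of $\Theta$. The $n!$ theorem is the same assertion for $\Delta_\mu$ itself. Unlike the constructions of \cite{ABB,Av} in one set of variables, our argument does not produce an explicit basis.
\end{rem}

\begin{rem}
The proofs of Theorems \ref{fibre} and \ref{char} use Proposition \ref{gen} only near $I_\mu$. If the shadow is a rectangle, then $S/I_\rho$ has a one-dimensional socle, so $\widetilde W_m\to W_m\times\C^2$ is a closed embedding over a neighbourhood of $I_\mu$. Proposition \ref{gen} for $k=2$ on $W_{m-1}$ then gives its conclusion for $k=3$ near $I_\mu$. Conjecture \ref{conj} therefore also holds for three holes in any rectangular shadow.
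\end{rem}

\begin{rem}
Lemma \ref{descent} holds for all $k$. The whole of Conjecture \ref{conj} would thus follow from the vanishing \eqref{good} for the empty tower, a statement that involves neither $\mu$ nor $(i,j)$. Our proof of it stops at $k=2$ because Proposition \ref{depth} moves the forbidden points onto a line, and a subscheme of length three need not lie on a smooth curve.
\end{rem}

\end{document}
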